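\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator{\Th}{Th}

\title{Dehn filling for extended convergence actions}
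\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Weisman's Dehn filling theorem for extended geometrically finite subgroups of semisimple Lie groups. Our version does not assume that the peripheral subgroups converge geometrically, allows them to be enlarged as well as quotiented, and holds for actions by homeomorphisms on any compact metric space. In the Lie group case we compute the geometric limit of the filled groups. For Zariski dense relatively Anosov groups our hypothesis is also necessary. For relatively Anosov groups in any rank we prove a topological filling theorem: the locally symmetric space, and the quotients of domains of discontinuity, change by a surgery modeled on the peripheral subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston's Dehn surgery theorem \cite{Thu} makes two assertions about suitable small deformations of the holonomy of a cusped hyperbolic $3$-manifold. The deformed groups are again lattices, and their quotient manifolds are obtained from the original one by exchanging cusps for solid tori. Weisman \cite{Wei25} proved an analog of the first assertion in semisimple Lie groups of any rank. Here we prove a more general form of his theorem under weaker hypotheses, and use it to obtain an analog of the second assertion.

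\subsection{Extended geometrical finiteness and earlier work}

Extended geometrically finite (EGF) representations \cite{Wei22} are a class of representations of relatively hyperbolic groups containing the Anosov and relatively Anosov ones. Let $\rho_n$ converge algebraically to an EGF representation $\rho$. The main theorem of \cite{Wei25} (Theorem 1.4 there) says that $\rho_n$ eventually induces an EGF representation of a Dehn filling. It makes two assumptions on each peripheral subgroup $P$. First, $\rho_n(P)\to\rho(P)$ in the Chabauty topology. Second, the dynamics of $\rho_n(P)$ on the flag manifold are controlled, in the sense that the $\rho_n$ lie in an \emph{extended Dehn filling space}. Strong convergence of $\rho_n$ is proved under a third assumption, that certain subsets of the flag manifold have empty interior \cite[Prop.~5.2]{Wei25}. These results extend work of McMullen \cite{McM} and Guilloux--Weisman \cite{GW} in rank one.

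The topology of the filled quotients is left open in \cite[\S1.5]{Wei25}. Outside real hyperbolic geometry it has been determined for particular classes of examples, notably in $\mathrm{PU}(2,1)$ \cite{Sch,Aco,MX} and for projective reflection groups \cite{CLM}.

\subsection{The general filling theorem}

Throughout, $(\Gamma,\cP)$ is a non-elementary relatively hyperbolic pair, with $\Gamma$ finitely generated and every $P\in\cP$ infinite. Its Bowditch boundary is $\partial X$, and $p\in\partial X$ is the point fixed by $P$. We let $G$ be a metrizable topological group acting continuously on a compact metric space $M$. For instance $M$ may be a flag manifold of a Lie group $G$, or $G$ may be $\mathrm{Homeo}(M)$.

We fix an injective homomorphism $\rho:\Gamma\to G$, identify $\Gamma$ with its image, and assume that $\rho$ is an \emph{extended convergence action} (Definition~\ref{def:ext}). Such an action comes with a compact invariant set $\Lambda\subset M$, a \emph{boundary extension} $\phi:\Lambda\to\partial X$ with fibers $\Lambda_z$, and open sets $C_z\subset M$ on which the convergence dynamics take place. When $M=G/Q$ is a flag manifold and distinct fibers are antipodal, this is the definition of a $Q$-EGF representation.

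\begin{definition}\label{def:fill}
A \emph{filling datum} is a homomorphism $\rho':\Gamma\to G$ together with, for each $P\in\cP$, a finitely generated group $P'$ with $\rho'(P)\le P'\le G$. Its \emph{filled group} $\Gamma'$ is the quotient of the free product of $\Gamma$ and all the $P'$ obtained by identifying each $\gamma\in P$ with $\rho'(\gamma)\in P'$.

A sequence of filling data $(\rho_n,P_n)$ is a \emph{filling sequence} if $\rho_n\to\rho$ pointwise and, for each $P$, there is an open set $V_P\supset\Lambda\setminus\Lambda_p$ such that:
\begin{itemize}
\item[(D)] for every compact $K\subset V_P$ and open $U\supset\Lambda_p$, there is a finite set $F\subset P$ with $(P_n\setminus\rho_n(F))K\subset U$ for all large $n$.
\end{itemize}
We write $\Gamma_n$ for the filled group, and $\pi_n:\Gamma\to\Gamma_n$ and $\sigma_n:\Gamma_n\to G$ for the natural maps.
\end{definition}

If $P_n=\rho_n(P)$, then $\Gamma_n$ is the usual Dehn filling of $\Gamma$ along the kernels $\ker(\rho_n|_P)$. We say that boundary extensions $\phi_n$ for $\Gamma_n$, with domains $\Lambda^n$, \emph{converge to $\phi$} if the following holds along every subsequence: whenever $x_n\in\Lambda^n$ and $x_n\to x$, we have $x\in\Lambda$ and $\phi_n(x_n)\to\phi(x)$. The last limit is defined in Section~\ref{sec:conv}.

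\begin{theorem}\label{thm:main}
Let $(\rho_n,P_n)$ be a filling sequence.
\begin{enumerate}
\item For large $n$, the pair $(\Gamma_n,\{P_n\})$ is relatively hyperbolic, and $\sigma_n$ is injective with discrete image.
\item For large $n$, $\sigma_n$ is an extended convergence action, with boundary extensions $\phi_n$ converging to $\phi$. If $\rho$ is $Q$-EGF with boundary extension $\phi$, then $\sigma_n$ is $Q$-EGF with boundary extension $\phi_n$.
\item In the $Q$-EGF case, suppose that $G$ acts on $G/Q$ with compact kernel. If each sequence $P_n$ has a Chabauty limit $P_\infty$, then $\sigma_n(\Gamma_n)$ converges to the group generated by $\Gamma$ and the $P_\infty$. This group is the amalgam of $\Gamma$ with the $P_\infty$ along the subgroups $P$. In particular, $\sigma_n(\Gamma_n)\to\Gamma$ if and only if $P_n\to P$ for every $P$.
\end{enumerate}
\end{theorem}

It follows that one inclusion per cusp suffices, and that only the compact-open topology on $\Hom(\Gamma,G)$ is involved.

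\begin{corollary}\label{cor:one}
There are compact sets $K_P\subset C_p$ and open sets $U_P\supset\Lambda_p$ with the following property. For every finite $F\subset\Gamma$ there is a neighborhood $O$ of $\rho$ in $\Hom(\Gamma,G)$ such that, if $(\rho',P')$ is a filling datum with $\rho'\in O$ and
\[
(P'\setminus\rho'(F\cap P))K_P\subset U_P\qquad\text{for all }P\in\cP,
\]
then $(\Gamma',\{P'\})$ is relatively hyperbolic and $\Gamma'\to G$ is a discrete, injective extended convergence action. It is $Q$-EGF if $\rho$ is.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm.~1.4]{Wei25}; see Section~\ref{sec:deduce}. It removes the Chabauty hypothesis of that theorem, the restriction $P_n=\rho_n(P)$, and the restriction to Lie groups. Part (3) replaces the empty interior hypothesis of \cite[Prop.~5.2]{Wei25} by a condition which is automatic when $G$ is simple. Example~\ref{ex:jorg} shows that some such condition is needed. As in \cite{Wei25}, we do not address the existence of deformations.
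\end{remark}

\subsection{Relatively Anosov representations}

A representation is \emph{relatively $Q$-Anosov} when it is $Q$-EGF and $\phi$ can be chosen to be a homeomorphism \cite[Prop.~6.1]{Wei25}. We always make this choice. Here condition (D) is sharp.

\begin{theorem}\label{thm:converse}
Let $\rho$ be relatively $Q$-Anosov with Zariski dense image, and let $(\rho_n,P_n)$ be filling data with $\rho_n\to\rho$. They form a filling sequence if and only if, for large $n$, the $\sigma_n$ are $Q$-EGF with boundary extensions converging to $\phi$.
\end{theorem}

We now identify $\Gamma_n$ with its image and consider orbifolds $\cO(H)=\Omega(H)/H$, for discrete $H<G$, in two settings.
\begin{enumerate}[label=(\alph*)]
\item All $P_n$ are $Q$-divergent (for example finite, Anosov or relatively Anosov). The set $\Omega(H)$ is the complement of a fixed balanced thickening of the limit set of $H$ (Definition~\ref{def:th}). This includes the domains in flag manifolds of Kapovich--Leeb--Porti \cite{KLP18}.
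\item $G$ acts on $G/Q$ with compact kernel, and $\Omega(H)$ is the Riemannian symmetric space $\X$. Nothing more is assumed about $P_n$.
\end{enumerate}
By the \emph{projection} we mean the natural map from the open subset $\Omega(\Gamma)/P$ of $\cO(P)$ to $\cO(\Gamma)$, and likewise for $P_n<\Gamma_n$. The next theorem says that $\cO(\Gamma_n)$ is obtained from $\cO(\Gamma)$ by the same surgeries that turn each $\cO(P)$ into $\cO(P_n)$.

\begin{theorem}\label{thm:top}
Let $\rho$ be relatively $Q$-Anosov, let $(\rho_n,P_n)$ be a filling sequence, and assume (a) or (b). There are closed sets $E_P\subset\cO(P)$ and, for large $n$, closed sets $E_{P,n}\subset\cO(P_n)$ such that:
\begin{enumerate}
\item The projections embed $\bigsqcup_PE_P$ in $\cO(\Gamma)$ and $\bigsqcup_PE_{P,n}$ in $\cO(\Gamma_n)$ as closed subsets. Call the complements $\cT$ and $\cT_n$.
\item There are orbifold homeomorphisms
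\[
\cT\to\cT_n,\qquad \cO(P)\setminus E_P\to\cO(P_n)\setminus E_{P,n},
\]
which commute with the projections near $E_P$.
\end{enumerate}
In case (a), $\Gamma_n$ is $Q$-divergent, $\cO(P)\setminus E_P$ is relatively compact, and $\cT$ may be any relatively compact open subset of $\cO(\Gamma)$ containing a certain compact set.
\end{theorem}

\subsection{The rank one case}

Let $G$ have rank one and let $\rho$ be geometrically finite, with $\cP$ its cusp groups. By \cite[Thm.~1.11]{Wei25}, every sequence converging strongly to $\rho$ lies in an extended Dehn filling space, so it is a filling sequence with $P_n=\rho_n(P)$. Discrete groups are automatically divergent. Thus Theorem~\ref{thm:top} describes the Kleinian orbifolds, and their ideal boundaries, along every such sequence.

For a cusped hyperbolic $3$-manifold of finite volume, $\cO(P)=T^2\times[0,\infty)$ includes its conformal boundary, and we may take $E_P=T^2\times[t,\infty)$. If $P_n$ is generated by a loxodromic, then $\cO(P_n)$ is a solid torus and $E_{P,n}$ is the complement of a collar in it. So we recover the solid tori in Thurston's theorem.

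\subsection{Examples}

\begin{example}[No peripheral Chabauty convergence]\label{ex:jorg}
Let $\Gamma=\langle\alpha,\beta\rangle<\PSL(2,\mathbb C)$ be a Fuchsian group, free of rank two, whose only cusp group is generated by $\alpha(z)=z+1$. Enlarge the limit set by the orbit of the precisely invariant set $\Lambda_p=\{|\operatorname{Im}z|\ge2\}\cup\{\infty\}$, and let $C_z$ be the complement of $\Lambda_z$ (compare \cite[Ex.~2.6]{GW}). Following J{\o}rgensen \cite{Jor}, set
\[
\rho_n(\beta)=\beta,\qquad \rho_n(\alpha)z=e^{t_n}z+1,\qquad t_n=2\pi i/(n-5i).
\]
Then $\rho_n(\alpha^k)z=z+(e^{kt_n}-1)(z+(e^{t_n}-1)^{-1})$. If $z_n$ and $\rho_n(\alpha^{k_n})z_n$ are bounded, then along a subsequence $k_n=mn+j$ with $m,j$ fixed, and $\rho_n(\alpha^{k_n})$ tends to the translation by $j+5im$. For $m\ne0$ this translation sends $C_p$ into $\Lambda_p$. So (D) holds for $P_n=\rho_n(P)$, although $P_\infty\cong\mathbb Z^2$.

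Now add a factor $\PSL(2,\mathbb R)$ to $G$, acting trivially on the sphere. Give $\rho_n(\alpha)$ the second coordinate $z\mapsto z+n^{-1/2}$, and $\rho_n(\beta)$ the identity. Then $P_n\to P$, but $\rho_n([\alpha^n,\beta])$ converges to an element outside $\Gamma$. So the condition on the kernel in Theorem~\ref{thm:main}(3) cannot be dropped.
\end{example}

\begin{example}[Enlarging a cusp]
Let $\rho$ be relatively $Q$-Anosov, and let $P<P^+$, where $P^+$ is discrete and $Q$-divergent with a one-point limit set. Take $\rho_n=\rho$ and any decreasing sequence of finitely generated groups $P_n<P^+$ with intersection $P$. This is a filling sequence, so $\langle\Gamma,P_n\rangle$ is eventually EGF and isomorphic to $\Gamma*_PP_n$. For related combination theorems, see \cite{Dah,TW} for convergence groups and \cite{DK} for Anosov groups.
\end{example}

\begin{example}[$C^0$ perturbations]
Take $M=\Lambda=\partial X$ and $G=\mathrm{Homeo}(M)$. Along any filling sequence, Proposition~\ref{prop:Phi} gives continuous equivariant maps from $M$ to the Bowditch boundaries of the filled groups. Mann--Manning--Weisman \cite{MMW} prove a stability theorem of this kind in which the group does not change.
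\end{example}

\subsection{Proof strategy}

As in \cite{Wei25}, we compare the cusped spaces of $\Gamma$ and $\Gamma_n$, and we use nested open sets in the manner of Sullivan \cite{Sul}. We do not construct an automaton or lift rays. Instead we cut geodesics of the filled group into blocks, and show that the groups $\Gamma_n$ have convergence dynamics uniformly in $n$. This gives a shadowing lemma: any $\Gamma_n$-orbit which stays close to $\Lambda$ follows a unique point in the boundary of $\Gamma_n$. The boundary extension is then defined by shadowing. For Theorem~\ref{thm:top} we apply the same lemma on a different compact space. The points shadowing a parabolic point are the pieces glued in by the surgery.

\subsection{Outline of the paper}

Sections~\ref{sec:relhyp} and~\ref{sec:egf} contain the coarse geometry and the background on EGF representations. Section~\ref{sec:shadow} proves the shadowing lemma. Theorems~\ref{thm:main}, \ref{thm:converse} and~\ref{thm:top} are proved in Sections~\ref{sec:main}, \ref{sec:converse} and~\ref{sec:top}.

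\section{Relative hyperbolicity and the filled groups}\label{sec:relhyp}

In this section $(\rho_n,P_n)$ is any sequence of filling data with $\rho_n\to\rho$.

\subsection{Cusped spaces}

Fix a finite symmetric generating set $S$ of $\Gamma$ such that $S\cap P$ generates $P$, with word length $|\cdot|_P$. The \emph{cusped space} $X$ of \cite{GM} is obtained from the Cayley graph by adding vertices $(g,P,k)$ of \emph{depth} $k\ge1$, for $g\in\Gamma$ and $P\in\cP$. Writing $(g,P,0)=g$, we join $(g,P,k)$ to $(g,P,k+1)$, and to $(gh,P,k)$ whenever $h\in P$ and $0<|h|_P\le2^k$. The vertices over a coset $gP$ span a \emph{horoball}. Its vertical rays end at the \emph{cusp point} $gp$.

The graph $X$ is Gromov hyperbolic. Let $\overline X$ be the compact space formed by its vertices and $\partial X$. We write $d$ for fixed metrics on $\overline X$ and $M$, and $|y|$ for the graph distance from $1$ to $y$. Gromov products $(y|y')$ are based at $1$, and are extended to $\overline X$ as suprema of lower limits.

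Call two distinct points of $\overline X$ \emph{separated} if some geodesic joining them contains $1$. A ray ends at a cusp point exactly when it eventually stays in the corresponding horoball, and paths enter and leave horoballs only at group elements. Hence:
\begin{enumerate}[label=(S\arabic*)]
\item every pair of distinct boundary points has a separated translate;
\item if $y\ne p$ is a group element or a boundary point, then $hy$ and $p$ are separated for some $h\in P$;
\item a ray which does not end at a cusp point contains infinitely many group elements.
\end{enumerate}
For a group element $g$ we also have
\begin{equation}\label{eq:gp}
(g|gy)+(g^{-1}|y)\ge|g|,\qquad (g|gp)\ge|g|/2.
\end{equation}
The first is an equality for vertices $y$. The second holds because $(g,P,k)$ is at distance $k$ from $g$ and at least $k$ from $1$.

\subsection{Geometry of the filled groups}

We use two known results.

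\begin{theorem}[{\cite{Osi,GM,AGM}; see \cite[\S2.6]{Wei25}}]\label{thm:gm}
There is $\delta_0$ such that for every $R$ there is a finite set $F\subset\Gamma\setminus\{1\}$ with the following property. If normal subgroups $N_P\lhd P$ avoid $F$, then each $P/N_P$ embeds in the quotient of $\Gamma$ by the normal closure of the $N_P$. The cusped space of this quotient, defined by the image of $S$, is $\delta_0$-hyperbolic. The $R$-ball about $1$ in $X$ maps isometrically onto its $R$-ball about $1$.
\end{theorem}

\begin{theorem}[{Gromov's Cartan--Hadamard theorem, \cite[Thm.~A.1]{Cou}}]\label{thm:ch}
Let $r>10^7\delta_1$. Suppose that all $r$-balls of a length space are $\delta_1$-hyperbolic, and that its fundamental group is normally generated by loops of diameter less than $10^{-5}r$. Then the space is $300\delta_1$-hyperbolic.
\end{theorem}

Since $\rho$ is injective, each nontrivial element eventually lies outside $\ker\rho_n$. So Theorem~\ref{thm:gm} applies for large $n$ to $N_P=\ker(\rho_n|_P)$. Let $\Gamma_n^0$ and $X_n^0$ be the resulting group and cusped space. Then $\Gamma_n$ is the amalgam of $\Gamma_n^0$ with the groups $P_n$ along the $\rho_n(P)$. In particular all these groups embed in $\Gamma_n$.

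Extend $\rho_n(S\cap P)$ to a finite symmetric generating set of $P_n$. Give the old generators length $1$ and the new ones length $2^n$, and let $|\cdot|_{P_n}$ be the resulting length function. Define $X_n$ by the same recipe as $X$, using $\Gamma_n$, $\pi_n(S)$ and $|\cdot|_{P_n}$. This is a connected, locally finite graph. The map $\pi_n$ extends to an equivariant, depth-preserving, $1$-Lipschitz map $X\to X_n$.

\begin{proposition}\label{prop:geom}
There are $\delta$ and integers $R_n\to\infty$ such that, for large $n$, the graph $X_n$ is $\delta$-hyperbolic and $\pi_n$ is an isometry between the $R_n$-balls about $1$. The group $\Gamma_n$ is infinite, and $(\Gamma_n,\{P_n\})$ is relatively hyperbolic with Bowditch boundary $\partial X_n$.
\end{proposition}

\begin{proof}
The graph $X_n$ is a union of pieces of two kinds: the translates of $X_n^0$, and the parts of depth at least $1$ of its horoballs. Pieces of the same kind are disjoint. Nonempty intersections of pieces are connected, and the nerve of this cover is the Bass--Serre tree of the amalgam.

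The pieces are uniformly hyperbolic in their own path metrics. For the first kind this is Theorem~\ref{thm:gm}. For the second, subdivide the long edges in the Cayley graph of $P_n$ to obtain a graph $Y$. The combinatorial horoball over $Y$ is hyperbolic with a universal constant. Any two of its vertices are joined by a geodesic made of two vertical segments and at most three horizontal edges \cite[Thm.~3.8, Lem.~3.10]{GM}. The horizontal part can be replaced by a single edge two levels deeper. So distances in our piece differ from distances in the horoball over $Y$ by at most $4$.

The fundamental group of a hyperbolic graph is normally generated by loops whose length is bounded in terms of the hyperbolicity constant \cite[III.H.2]{BH}. By van Kampen's theorem, $\pi_1(X_n)$ is therefore normally generated by loops of length bounded independently of $n$.

Every edge of depth less than $n$ belongs to a translate of $X_n^0$. So each ball of radius $n/5$ lies in one piece, of the first kind if its center has depth at most $n/2$, and of the second kind otherwise. On the concentric ball of radius $n/10$, the metric of $X_n$ agrees with that of the piece. Theorem~\ref{thm:ch} now gives $\delta$, and Theorem~\ref{thm:gm} gives $R_n$.

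The identity on vertices is a $(2n+1)$-bi-Lipschitz map from $X_n$ to the usual cusped space of $(\Gamma_n,\{P_n\})$, in which all generators have length one. This gives relative hyperbolicity and identifies the boundary. Finally, a high power $\gamma$ of a loxodromic element of $\Gamma$ satisfies $|\gamma^2|>|\gamma|+2\delta$. For large $n$ the same holds for $\pi_n(\gamma)$, which is then loxodromic \cite[Ch.~9, Lem.~2.2]{CDP}.
\end{proof}

We use the notation of the previous subsection in $X_n$ too, where (S1)--(S3) and \eqref{eq:gp} hold for the same reasons. Let $p_n$ be the cusp point of $P_n$. Let $\partial\Gamma_n\subset\partial X_n$ be the accumulation set of $\Gamma_n$. It omits only the cusp points with finite stabilizer, and is the Bowditch boundary relative to the infinite $P_n$ \cite[\S2.3]{Wei25}. We enlarge $\delta$ so that, in $\overline X$ and every $\overline X_n$, we have $(y|y'')\ge\min\{(y|y'),(y'|y'')\}-\delta$, and separated pairs have product at most $\delta$.

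\subsection{Convergence of cusped spaces}\label{sec:conv}

For $y\in\overline X_n$, choose a geodesic from $1$ to $y$ and take its vertex at distance $\min\{|y|,R_n\}$ from $1$. Let $[y]$ be the corresponding vertex in the $R_n$-ball of $X$. Two applications of hyperbolicity give
\begin{equation}\label{eq:trunc}
\bigl|\min\{(y|y'),R_n\}-([y]\,|\,[y'])\bigr|\le2\delta.
\end{equation}
For $y_n\in\overline X_n$ and $y\in\overline X$, we write $y_n\to y$ if $[y_n]\to y$. Every sequence has a convergent subsequence. If $y$ is a vertex, convergence means that $y_n=\pi_n(y)$ for large $n$.

\begin{lemma}\label{lem:X}\leavevmode
\begin{enumerate}[label=\textup{(X\arabic*)}]
\item For every $\eps>0$ there is $L$ such that, for large $n$, if $y,y'\in\overline X_n$ and $(y|y')\ge L$ then $d([y],[y'])<\eps$.
\item There is $\Delta_0\in(0,\frac12\operatorname{diam}\partial X)$ such that separated pairs satisfy $d(y,y')\ge\Delta_0$ in $\overline X$, and $d([y],[y'])\ge\Delta_0$ in $\overline X_n$ for large $n$.
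\item If $y_n\to y$ and $y_n'\to y'$, then $(y_n|y_n')$ tends to infinity when $y=y'\in\partial X$, and is eventually bounded otherwise.
\item If $y_n\to y$ and $\gamma\in\Gamma$, then $\pi_n(\gamma)y_n\to\gamma y$.
\item If $g_n\in\Gamma_n$, $g_n\to a\in\partial X$, $g_n^{-1}\to b$ and $y_n\to y\ne b$, then $g_ny_n\to a$.
\item We have $p_n\to p$, and if $g_n\to a\in\partial X$ then $g_np_n\to a$. A sequence $h_n\in P_n$ either has a subsequence of the form $\pi_n(\alpha)$ with $\alpha\in P$, or satisfies $h_n^{\pm1}\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(X1) and (X3) follow from \eqref{eq:trunc} and the corresponding facts in $\overline X$. If $y,y'$ are separated then $([y]|[y'])\le3\delta$, and $[y]\ne[y']$ once $R_n>3\delta$. By compactness, pairs of distinct points of $\overline X$ with product at most $3\delta$ are uniformly far apart. This gives (X2).

(X4) is clear when $y$ is a vertex. Otherwise let $v_n$ be a vertex about halfway along a geodesic from $1$ to $[y_n]$. Then $v_n\to y$ and $(\pi_nv_n|y_n)\to\infty$. Translation by $\pi_n(\gamma)$ changes products by at most $|\gamma|$, and $\pi_n(\gamma v_n)\to\gamma y$. So (X3) applies.

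(X5) and the claim about $g_np_n$ follow from \eqref{eq:gp} and (X3). Comparing $p_n$ with $(1,P,R_n)$ gives $p_n\to p$. Finally suppose that $h_n\in P_n$ converges, and use $h_np_n=p_n$. A limit in $\Gamma$ fixes $p$ by (X4), and a limit in $\partial X$ equals $\lim h_np_n=p$.
\end{proof}

\section{Extended convergence actions and EGF representations}\label{sec:egf}

\subsection{Extended convergence actions}

We write $x_k\acc Z$ if every accumulation point of the sequence $x_k$ lies in $Z$. The closed $\eps$-neighborhood of $Z$ is $\cN_\eps(Z)$.

\begin{definition}[{\cite[Def.~3.1]{Wei25}}]\label{def:ext}
An action of $\Gamma$ on $M$ is an \emph{extended convergence action} if there are a compact invariant set $\Lambda\subset M$, a continuous equivariant surjection $\phi:\Lambda\to\partial X$, and open sets $C_z\subset M$ for $z\in\partial X$, such that:
\begin{enumerate}[label=(C\arabic*)]
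\item for compact $K\subset\partial X$, the set $\bigcap_{z\in K}C_z$ is a neighborhood of $\phi^{-1}(\partial X\setminus K)$;
\item if $\gamma_k\to a$ and $\gamma_k^{-1}\to b$ with $a,b\in\partial X$, and $x_k\to x\in C_b$, then $\gamma_kx_k\acc\Lambda_a$.
\end{enumerate}
For $\Gamma_n$ the definition is the same, with $\partial\Gamma_n$ in place of $\partial X$.
\end{definition}

The group $\Gamma_n$ acts on $M$ through $\sigma_n$, which we omit from the notation. Condition (D) is equivalent to:
\begin{itemize}
\item[(D$'$)] along any subsequence, if $h_n\in P_n$, $|h_n|\to\infty$ and $x_n\to x\in V_P$, then $h_nx_n\acc\Lambda_p$.
\end{itemize}
Indeed, by (X6), $|h_n|\to\infty$ exactly when $h_n$ eventually avoids $\rho_n(F)$ for each finite $F\subset P$. This shows that (D) implies (D$'$), and the converse follows by exhausting $P$ by finite sets. If (D$'$) holds for $V_P$, then it holds for $\alpha V_P$ with $\alpha\in P$, because $h_nx_n=(h_n\rho_n(\alpha))(\rho_n(\alpha)^{-1}x_n)$. So we assume from now on that $V_P$ is $P$-invariant.

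Subsequences of filling sequences are filling sequences, so we may extract freely when arguing by contradiction. By (C2), the \emph{constant sequence} $(\rho,P)$ is a filling sequence. For it we take $X_n=X$ and $[y]=y$. Thus our statements about $\Gamma_n$ include statements about $\Gamma$.

\subsection{Flag manifolds}\label{sec:flags}

Whenever $Q$ appears, $G$ is a semisimple Lie group with finite center and finitely many components, and $Q$ is a proper parabolic subgroup conjugate to its opposite, with $G/Q$ connected. The set of flags antipodal to $\zeta\in G/Q$ is $\Opp(\zeta)$.

We use a standard linear model. Let $\mathfrak u_\zeta$ be the nilradical of the parabolic subalgebra $\mathfrak q_\zeta$, and let $m$ be its dimension. Put $\ell_\zeta=\bigwedge^m\mathfrak u_\zeta$, and let $\V\subset\bigwedge^m\mathfrak g$ be the span of these lines. The Killing form induces a $G$-invariant symmetric form on $\V$, which is nondegenerate because $\V$ is invariant under a Cartan involution. The map $\zeta\mapsto\ell_\zeta$ is an equivariant analytic embedding into the isotropic lines. Since $\mathfrak q_\zeta=\mathfrak u_\zeta^\perp$, two flags are antipodal exactly when their lines are not orthogonal. By analyticity, the lines of any nonempty open set of flags span $\V$.

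A \emph{limit operator} of a sequence $g_k\in G$ is a subsequential limit $J$ of $g_k/\|g_k\|$ in $\mathrm{End}(\V)$. Along that subsequence, $g_k\ell\to J\ell$ locally uniformly on lines outside $\ker J$. The adjoint $J^*$ is a multiple of a limit operator of $g_k^{-1}$. If $\|g_k\|\to\infty$, then the image of $J$ is totally isotropic. When $G$ acts on $G/Q$ with compact kernel, $\|g_k\|\to\infty$ for every sequence leaving all compact subsets of $G$.

Call $g_k$ \emph{$(\zeta_+,\zeta_-)$-contracting} if every limit operator of $g_k^{\pm1}$ has image $\ell_{\zeta_\pm}$. The limit operators of $g_k$ then have kernel $\ell_{\zeta_-}^\perp$, so $g_k\to\zeta_+$ locally uniformly on $\Opp(\zeta_-)$. Conversely, if $g_k\to\zeta_+$ on some nonempty open set, then all limit operators of $g_k$ have image $\ell_{\zeta_+}$, and a subsequence is contracting. This agrees with the usual notion; see \cite[Lem.~4.19]{KLP17}. A discrete group $H$ is \emph{$Q$-divergent} if every sequence of distinct elements has a contracting subsequence. The flags $\zeta_+$ that arise form its compact \emph{limit set} $\cL(H)$.

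We need two properties of an arbitrary $Q$-EGF representation.
\begin{enumerate}[label=(E\arabic*)]
\item If $\gamma_k$ tends to a boundary point $z$, then the image of each limit operator of $\gamma_k$ contains $\ell_\zeta$ for some $\zeta\in\Lambda_z$. To see this, extract so that $\gamma_k^{-1}\to b$, and apply (C2) to a flag in $C_b$ whose line is outside the kernel.
\item A sequence whose length in the coned-off Cayley graph tends to infinity has a contracting subsequence. This is relative $Q$-divergence; see \cite[\S3.3]{Wei25} and \cite[Lem.~8.1]{Wei22}.
\end{enumerate}

\section{Uniform convergence dynamics and shadowing}\label{sec:shadow}

Fix a filling sequence. For $x\in M$, $y\in\overline X$ and $\Delta,\eta>0$, put
\begin{align*}
e(x,y)&=\min_{\lambda\in\Lambda}\max\{d(x,\lambda),\,d(y,\phi(\lambda))\},\\
\Far(y;\Delta,\eta)&=\{x\in M: d(x,\lambda)\le\eta\text{ for some }\lambda\in\Lambda\text{ with }d(\phi(\lambda),y)\ge\Delta\}.
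\end{align*}
The function $e$ is $1$-Lipschitz in each variable and vanishes exactly on the graph of $\phi$. The condition $x\in\Far(y;\Delta,\eta)$ is closed in $(x,y)$.

\subsection{Uniform convergence dynamics}

The second half of the following proof adapts an argument from the appendix of \cite{Wei25}.

\begin{lemma}\label{lem:eta}
For each $\Delta>0$ there is $\eta>0$ such that $\Far(z;\Delta,\eta)\subset C_z$ for all $z\in\partial X$, and $\Far(\gamma p;\Delta,\eta)\subset\gamma V_P$ for all $\gamma\in\Gamma$ and $P\in\cP$.
\end{lemma}

\begin{proof}
If the first inclusion fails for all $\eta$, there are $z_k\to z$ and $x_k\to x\in\Lambda$ with $\phi(x)\ne z$ and $x_k\notin C_{z_k}$. This contradicts (C1) for a small closed ball about $z$.

If the second fails for all $\eta$, there are $\gamma_kp\to z$ and $x_k\to x\in\Lambda$ with $w=\phi(x)\ne z$ and $x_k\notin\gamma_kV_P$. By (S2) we may change $\gamma_k$ within $\gamma_kP$ so that $\gamma_k^{-1}w$ and $p$ are separated. No subsequence of $\gamma_k$ is constant, since $\gamma V_P$ is a neighborhood of $\Lambda\setminus\Lambda_{\gamma p}$. So $\gamma_k\to z$ by \eqref{eq:gp}. Extract so that $\gamma_k^{-1}\to a$. Then $\gamma_k^{-1}w\to a$, so $a\ne p$. Since $x\in C_z$, (C2) gives $\gamma_k^{-1}x_k\acc\Lambda_a\subset V_P$, a contradiction.
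\end{proof}

\begin{proposition}\label{prop:key}
For each $\Delta>0$ there is $\eta>0$ with the following property. For every $\eps>0$ there is $L$ such that, for all large $n$ and all $g\in\Gamma_n$ with $|g|\ge L$,
\[
x\in\Far([g^{-1}];\Delta,\eta)\quad\Longrightarrow\quad e(gx,[g])<\eps.
\]
\end{proposition}

\begin{proof}
We may assume $\Delta\le\Delta_0$. Take $\eta$ from Lemma~\ref{lem:eta} for $\Delta/2$, and abbreviate $\Far(y)=\Far(y;\Delta/2,\eta)$. Let $\eps<\min\{\eta,\Delta/2\}$. It suffices to obtain the bound $2\eps$.

\emph{Step 1: long elements of $\Gamma$.} There is $L$ such that $e(\gamma x,\gamma)<\eps$ whenever $\gamma\in\Gamma$, $|\gamma|\ge L$ and $x\in\Far(\gamma^{-1})$. Otherwise there are counterexamples with $\gamma_k\to a$, $\gamma_k^{-1}\to b$ and $x_k\to x\in\Far(b)\subset C_b$. But then $e(\gamma_kx_k,\gamma_k)\to0$ by (C2). Increase $L$ so that it also satisfies (X1) for $\eps$.

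\emph{Step 2: blocks.} Call $g\in\Gamma_n$ a \emph{block} if $|g|\ge L$ and $g=\pi_n(u)h\pi_n(v)$, where $u,v\in\Gamma$ have $|u|,|v|\le L$, and $h$ lies in $\pi_n(S)$ or in some $P_n$. We claim that for large $n$ every block satisfies
\begin{equation}\label{eq:block}
x\in\Far([g^{-1}])\quad\Longrightarrow\quad e(gx,[g])<\eps.
\end{equation}
Suppose that $g_n=\pi_n(u)h_n\pi_n(v)$ and $x_n$ are counterexamples. After extraction, $u$ and $v$ are fixed and $x_n\to x$. If $|g_n|$ is bounded, we may assume $g_n=\pi_n(\gamma)$ with $|\gamma|\ge L$. Then $x\in\Far(\gamma^{-1})$, and $e(g_nx_n,[g_n])\to e(\gamma x,\gamma)<\eps$, a contradiction.

Otherwise we may assume that $h_n\in P_n$ for a fixed $P$ and $|h_n|\to\infty$. By (X4)--(X6), $g_n\to up$ and $g_n^{-1}\to v^{-1}p$. Hence $x\in\Far(v^{-1}p)\subset v^{-1}V_P$. By (D$'$), $g_nx_n\acc\Lambda_{up}$. So $e(g_nx_n,[g_n])\to0$, again a contradiction.

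\emph{Step 3: concatenation.} Let $n$ be large and $|g|\ge L$. Consecutive group elements on a geodesic from $1$ to $g$ differ by an element of $\pi_n(S)$ or of some $P_n$. Starting from $1$, repeatedly cut the geodesic at the first group element at distance at least $L$ from the previous cut. If the last segment is shorter than $L$, join it to the preceding one. This writes $g=b_1\cdots b_m$ as a product of blocks. Each pair $b_{i-1}^{-1},b_i$ is separated, and both $(b_1|g)$ and $(b_m^{-1}|g^{-1})$ are at least $L$.

Let $x\in\Far([g^{-1}];\Delta,\eta)$. By (X1), $x\in\Far([b_m^{-1}])$. If $i>1$ and $x'\in\Far([b_i^{-1}])$, then \eqref{eq:block} and (X2) give $\lambda\in\Lambda$ with
\[
d(b_ix',\lambda)<\eps<\eta,\qquad d(\phi(\lambda),[b_{i-1}^{-1}])\ge\Delta_0-\eps\ge\Delta/2.
\]
So $b_ix'\in\Far([b_{i-1}^{-1}])$. By induction $b_2\cdots b_mx\in\Far([b_1^{-1}])$, and therefore $e(gx,[b_1])<\eps$. By (X1), $e(gx,[g])<2\eps$.
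\end{proof}

\begin{corollary}\label{cor:seq}
Suppose $g_n\in\Gamma_n$, $g_n\to a$ and $g_n^{-1}\to b$, with $a,b\in\partial X$. There is an open set containing $\Lambda\setminus\Lambda_b$ such that $g_nx_n\acc\Lambda_a$ whenever $x_n$ converges to a point of this set.
\end{corollary}

\begin{proof}
For $\lambda\in\Lambda\setminus\Lambda_b$, apply the proposition with $\Delta=d(\phi(\lambda),b)/2$, and take the open $\eta$-ball about $\lambda$. The union of these balls works.
\end{proof}

\subsection{Shadowing}

\begin{definition}
A point $x\in M$ \emph{$\eps$-shadows} $y\in\partial X_n$ if $e(gx,[gy])\le\eps$ for all $g\in\Gamma_n$.
\end{definition}

This relation is $\Gamma_n$-invariant. Let $\eta_0$ be the constant given by Proposition~\ref{prop:key} for $\Delta=\Delta_0/4$.

\begin{lemma}\label{lem:limit}
For each $\eps>0$, the following holds for all large $n$. Suppose that $g_k\in\Gamma_n$ tends to $y\in\partial X_n$ as $k\to\infty$, and that $x_k\in\Far([g_k^{-1}];\Delta_0/2,\eta_0)$. Then every accumulation point of $g_kx_k$ $\eps$-shadows $y$.
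\end{lemma}

\begin{proof}
Take $n$ so large that Proposition~\ref{prop:key} applies with $\eps/2$, and (X1) applies with $\min\{\eps/2,\Delta_0/4\}$. Fix $f\in\Gamma_n$. Both $((fg_k)^{-1}|g_k^{-1})$ and $(fg_k|fy)$ tend to infinity. So for large $k$ we have $x_k\in\Far([(fg_k)^{-1}];\Delta_0/4,\eta_0)$. Hence $e(fg_kx_k,[fg_k])<\eps/2$, and $e(fg_kx_k,[fy])<\eps$. Now pass to the limit.
\end{proof}

\begin{proposition}[Shadowing lemma]\label{prop:shadow}
For each $\eps>0$ there is $\kappa>0$ such that, for all large $n$, every $x\in M$ with $\Gamma_nx\subset\cN_\kappa(\Lambda)$ $\eps$-shadows a point of $\partial X_n$.
\end{proposition}

\begin{proof}
Suppose not. After extraction there are $\kappa_n\to0$ and points $x_n$ with $\Gamma_nx_n\subset\cN_{\kappa_n}(\Lambda)$ which $\eps$-shadow no point. Put
\[
\mathcal A_n=\{g\in\Gamma_n: gx_n\in\Far([g];\Delta_0/2,\kappa_n)\}.
\]
This set contains $1$, by (X2). It is finite for large $n$. Otherwise we could apply Lemma~\ref{lem:limit} to the inverses of distinct $f_k\in\mathcal A_n$ and the points $f_kx_n$, and $x_n$ would shadow a point.

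Choose $g_n\in\mathcal A_n$ with $|g_n|$ maximal. Extract so that $g_n\to b\in\overline X$ and $g_nx_n$ converges to a point of some fiber $\Lambda_z$. Then $z\ne b$. Maximality rules out the following situation along any subsequence:
\begin{equation}\label{eq:max}
|f_n|>|g_n|,\quad f_n\to b',\quad f_nx_n\to x'\in\Lambda,\quad b'\text{ and }\phi(x')\text{ separated}.
\end{equation}
Indeed, by (X2) such elements $f_n\in\Gamma_n$ would eventually lie in $\mathcal A_n$.

\emph{The point $z$ is a cusp point.} Otherwise, by (S3), a geodesic from $b$ to $z$ contains elements $\gamma\in\Gamma$ arbitrarily close to $z$. Since $b\ne z$, \eqref{eq:trunc} gives a constant $c$ such that, for each such $\gamma$ near $z$, we have $(\pi_n(\gamma)|g_n)\le c$ for large $n$. Fix one with $|\gamma|>2c$, and put $f_n=\pi_n(\gamma)^{-1}g_n$. Then $|f_n|\ge|g_n|+|\gamma|-2c$. The points $\gamma^{-1}b$ and $\gamma^{-1}z$ are separated, so \eqref{eq:max} occurs, which is impossible.

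Write $z=\gamma p$, and set $g_n'=\pi_n(\gamma)^{-1}g_n$ and $x_n'=g_n'x_n$. Then $g_n'\to\gamma^{-1}b\ne p$ and $x_n'\acc\Lambda_p$.

\emph{For all $h_n\in P_n$ we have $h_nx_n'\acc\Lambda_p$.} Otherwise extract so that $h_nx_n'\to x'\in\Lambda\setminus\Lambda_p$. By (S2), after multiplying $h_n$ on the left by $\pi_n(\alpha)$ for a fixed $\alpha\in P$, the points $\phi(x')$ and $p$ are separated. Since $\Lambda_p$ is $P$-invariant, (X6) gives $h_n^{\pm1}\to p$. So $f_n=h_ng_n'\to p$ by (X5). By (X3),
\[
|f_n|-|g_n'|=|h_n|-2(h_n^{-1}|g_n')\to\infty.
\]
Thus \eqref{eq:max} occurs again.

\emph{The point $x_n'$ eventually $\eps$-shadows $p_n$.} Otherwise, after extraction, there are $f_n\in\Gamma_n$ with $e(f_nx_n',[f_np_n])>\eps$. By (S2), write $f_n=u_nh_n$, where $h_n\in P_n$ and $u_n^{-1},p_n$ are separated. Extract so that $h_nx_n'\to x'\in\Lambda_p$ and $u_n^{\pm1}$ converge. If $u_n=\pi_n(u)$, then $e(f_nx_n',[f_np_n])\to e(ux',up)=0$. If $u_n\to a\in\partial X$, then $\lim u_n^{-1}\ne p$ by (X2). So $f_nx_n'\acc\Lambda_a$ by Corollary~\ref{cor:seq}, while $f_np_n=u_np_n\to a$ by (X6). Both cases are contradictory.

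So $x_n$ eventually $\eps$-shadows $(g_n')^{-1}p_n$, contrary to its choice.
\end{proof}

\section{Extended Dehn filling}\label{sec:main}

\subsection{Discreteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Relative hyperbolicity is in Proposition~\ref{prop:geom}. We prove \emph{uniform discreteness}: some neighborhood of $1\in G$ has trivial preimage under $\sigma_n$ for all large $n$. If not, after extraction there are $g_n\ne1$ with $\sigma_n(g_n)\to1$ and $g_n^{\pm1}$ convergent. If $g_n=\pi_n(\gamma)$, then $\rho(\gamma)=1$, so $g_n=1$. So $g_n\to a$ and $g_n^{-1}\to b$ in $\partial X$. For $x\in\Lambda\setminus(\Lambda_a\cup\Lambda_b)$, Corollary~\ref{cor:seq} gives $g_nx\acc\Lambda_a$, whereas $g_nx\to x$.
\end{proof}

\subsection{Defining the boundary extension}

Let $\mathcal R\subset M\times M$ be the set of antipodal pairs in the EGF case, and the set of pairs of distinct points in general. It is open and $G$-invariant. It misses the diagonal, and contains $\Lambda_z\times\Lambda_{z'}$ for $z\ne z'$. By compactness there is $\eps_*\in(0,\min\{\eta_0,\Delta_0/8\})$ such that
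\[
e(x,y)\le2\eps_*,\quad e(x',y')\le2\eps_*,\quad d(y,y')\ge\Delta_0\quad\Longrightarrow\quad(x,x')\in\mathcal R.
\]
By (S1) and (X2), points which $2\eps_*$-shadow distinct points of $\partial X_n$ form a pair in $\mathcal R$. In particular, no point $2\eps_*$-shadows two different points.

Take $\kappa$ from Proposition~\ref{prop:shadow} for $\eps_*$, small enough to work for the constant sequence as well. Define compact invariant sets
\[
\Sigma^n=\{x:\Gamma_nx\subset\cN_\kappa(\Lambda)\},\qquad \Sigma=\{x:\Gamma x\subset\cN_\kappa(\Lambda)\}.
\]
For large $n$, let $\Phi_n:\Sigma^n\to\partial X_n$ and $\Phi:\Sigma\to\partial X$ send each point to the point it $\eps_*$-shadows. Note that $\Phi|_\Lambda=\phi$.

\begin{proposition}\label{prop:Phi}
For large $n$ the map $\Phi_n$ is continuous and equivariant, and points in distinct fibers form a pair in $\mathcal R$. Along any subsequence, if $x_n\in\Sigma^n$ and $x_n\to x$, then $x\in\Sigma$ and $\Phi_n(x_n)\to\Phi(x)$.
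\end{proposition}

\begin{proof}
Only the two continuity statements remain to be shown. For fixed large $n$, suppose $x_k\to x$ in $\Sigma^n$ and $\Phi_n(x_k)\to y$. By (X1), $x$ $2\eps_*$-shadows $y$, so $y=\Phi_n(x)$. For the last statement, $\gamma x=\lim\rho_n(\gamma)x_n$ lies in $\cN_\kappa(\Lambda)$ for every $\gamma$. By (X4), $x$ $\eps_*$-shadows every subsequential limit of $\Phi_n(x_n)$.
\end{proof}

\subsection{The repelling strata}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose $\eps_n\to0$ so slowly that Lemma~\ref{lem:limit} holds for $\Gamma_n$ with $\eps=\eps_n$. Take $n$ large, so that in particular $\eps_n\le\min\{\kappa,\eps_*\}$. Set
\begin{align*}
\Lambda^n&=\{x\in\Sigma^n:\Gamma_nx\subset\cN_{\eps_n}(\Lambda),\ \Phi_n(x)\in\partial\Gamma_n\},\qquad \phi_n=\Phi_n|_{\Lambda^n},\\
C^n_y&=\bigcup_{f\in\Gamma_n}f^{-1}\operatorname{int}\Far([fy];3\Delta_0/4,\eta_0)\qquad(y\in\partial\Gamma_n).
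\end{align*}
The set $\Lambda^n$ is compact and invariant. By Proposition~\ref{prop:Phi}, the maps $\phi_n$ are continuous and equivariant, converge to $\phi$, and are antipodal in the EGF case. The open sets $C_y^n$ are nonempty because $\Delta_0<\frac12\operatorname{diam}\partial X$.

To prove (C2), let $g_k^{\pm1}\to y_\pm\in\partial\Gamma_n$ and $x_k\to x\in C^n_{y_-}$. Choose $f$ with $fx$ in the interior of $\Far([fy_-];3\Delta_0/4,\eta_0)$. By (X1), $fx_k\in\Far([fg_k^{-1}];\Delta_0/2,\eta_0)$ for large $k$. Apply Lemma~\ref{lem:limit} to $g_kf^{-1}\to y_+$ and the points $fx_k$. Every accumulation point of $g_kx_k$ then $\eps_n$-shadows $y_+$, so it lies in $\phi_n^{-1}(y_+)$. This also shows that $\phi_n$ maps onto $\partial\Gamma_n$.

To prove (C1), let $K\subset\partial\Gamma_n$ be compact, and let $x\in\Lambda^n$ have $w=\phi_n(x)\notin K$. Given $y\in K$, choose $f$ so that $fw$ and $fy$ are separated. There is $\lambda\in\Lambda$ with $d(fx,\lambda)\le\eps_*<\eta_0$ and $d(\phi(\lambda),[fw])\le\eps_*<\Delta_0/8$. By (X1) and (X2), all $y'$ near $y$ satisfy $d(\phi(\lambda),[fy'])\ge3\Delta_0/4$. For these $y'$, the set $C^n_{y'}$ contains the neighborhood $\{x':d(fx',\lambda)<\eta_0\}$ of $x$. Finitely many such neighborhoods of points $y$ cover $K$.
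\end{proof}

\subsection{Geometric limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\Gamma_\infty$ be generated by $\Gamma$ and the $P_\infty$. Each of its elements is a limit of elements of $\sigma_n(\Gamma_n)$. Conversely, suppose $\sigma_n(g_n)\to g\in G$ along a subsequence, and choose geodesics from $1$ to $g_n$.

We claim that the group elements on these geodesics stay in a compact subset of $G$. If not, extract and write $g_n=u_nv_n$, with $u_n^{-1},v_n$ separated and $\sigma_n(u_n)\to\infty$. Then $\sigma_n(v_n)\to\infty$ too, so $|u_n|,|v_n|\to\infty$. Extract so that $u_n^{\pm1}$ and $v_n^{\pm1}$ converge, and $\sigma_n(v_n)/\|\sigma_n(v_n)\|\to J$. By (X2), $a=\lim v_n$ and $a'=\lim u_n^{-1}$ are distinct.

By Corollary~\ref{cor:seq}, $v_n\zeta\acc\Lambda_a$ for a nonempty open set of flags $\zeta$. Since $v_n\zeta'=u_n^{-1}(g_n\zeta')$ and $g_n\zeta'\to g\zeta'$, also $v_n\zeta'\acc\Lambda_{a'}$ for a nonempty open set of flags $\zeta'$. Each of these open sets contains a flag whose line is outside $\ker J$. So the image of $J$ contains the lines of two antipodal flags. But this image is totally isotropic. This proves the claim.

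By uniform discreteness, the geodesics contain a bounded number of group elements. So $\sigma_n(g_n)$ is a product of boundedly many factors, each bounded in $G$ and lying in $\rho_n(S)$ or some $P_n$. Extracting again gives $g\in\Gamma_\infty$. Thus $\sigma_n(\Gamma_n)\to\Gamma_\infty$.

If $h_n\in P_n$ converges to $h\in P_\infty\setminus P$, then $h_n$ eventually avoids each $\rho_n(F)$. So (D) gives $h(\Lambda\setminus\Lambda_p)\subset\Lambda_p$. An element of the amalgam outside $\Gamma$ can be written $\gamma_0h_1\gamma_1\cdots h_m\gamma_m$, where $m\ge1$, $h_i\in P^i_\infty\setminus P^i$ for some $P^i\in\cP$, and $\gamma_ip^{i+1}\ne p^i$ for $0<i<m$. It therefore maps $\Lambda\setminus\Lambda_{\gamma_m^{-1}p^m}$ into the single fiber $\Lambda_{\gamma_0p^1}$, which no element of $\Gamma$ does. So the amalgam embeds in $G$, and $\Gamma_\infty=\Gamma$ only if every $P_\infty=P$. The last assertion follows from compactness of the Chabauty space.
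\end{proof}

\subsection{Neighborhood versions}\label{sec:deduce}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Choose compact sets $K_P^n\subset C_p$ whose interiors increase to $C_p$, and let $U_P^n$ be the open $1/n$-neighborhood of $\Lambda_p$. Suppose that none of these choices works. Then for each $n$ there is a finite set $F_n$ admitting counterexamples $(\rho_n,P_n)$ with $\rho_n$ arbitrarily close to $\rho$. Choose them so that $\rho_n\to\rho$ and $d(\rho_n(\gamma)x,\gamma x)<1/n$ for all $\gamma\in F_n$ and $x\in M$.

Given a compact $K\subset C_p$ and $\eps>0$, (C2) gives a finite $F\subset P$ with $(P\setminus F)K\subset\cN_\eps(\Lambda_p)$. An element of $P_n\setminus\rho_n(F)$ either lies outside $\rho_n(F_n\cap P)$, or equals $\rho_n(\gamma)$ with $\gamma\in(F_n\cap P)\setminus F$. For large $n$ it maps $K$ into $\cN_{2\eps}(\Lambda_p)$ in both cases. So the counterexamples form a filling sequence, contradicting Theorem~\ref{thm:main}.
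\end{proof}

We now recover \cite[Thm.~1.4]{Wei25}. By definition, if $\rho_n\to\rho$ in an extended Dehn filling space, then $(\rho_n(P)\setminus\rho_n(F))K\subset U$ eventually holds whenever $K\subset C_p$ is compact, $U\supset\Lambda_p$ is open and $(P\setminus F)K\subset U$. By (C2) such a finite set $F$ exists, so $(\rho_n,\rho_n(P))$ is a filling sequence. The topology used in \cite{Wei25} is metrizable, so it is enough to consider sequences. Our standing assumptions are those of \cite[\S5]{Wei25}. In particular injectivity is no restriction: an EGF representation has finite kernel, and nearby representations also kill that kernel.

Any Hausdorff limit of the sets $\Lambda^n$ is a nonempty closed invariant subset of $\Lambda$, so by minimality of $\partial X$ it meets every fiber. This gives the semicontinuity statement in \cite[Prop.~5.1]{Wei25}. It also gives $\Lambda^n\to\Lambda$ when $\phi$ is injective.

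\section{Relatively Anosov representations and sharpness}\label{sec:converse}

From now on $\rho$ is relatively $Q$-Anosov, and $\xi=\phi^{-1}$. Applying Corollary~\ref{cor:seq} to $g_n$ and $g_n^{-1}$ shows that, along a filling sequence,
\begin{equation}\label{eq:contr}
g_n\to a,\ g_n^{-1}\to b\text{ in }\partial X\quad\Longrightarrow\quad g_n\text{ is }(\xi(a),\xi(b))\text{-contracting}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Theorem~\ref{thm:main}. Suppose that boundary extensions $\phi_n$ converge to $\phi$. Along a subsequence, let $h_n\in P_n$ satisfy $|h_n|\to\infty$ and $h_n/\|h_n\|\to J$. Since $\Gamma_n$ is infinite, $\Lambda^n$ is nonempty. So after extraction there are $x_n\in\Lambda^n$ converging to some $\xi(z)$.

Let $\gamma\in\Gamma$ have $\gamma z\ne p$. By (X4)--(X6), $\phi_n(h_n\rho_n(\gamma)x_n)\to p$. Hence $h_n\rho_n(\gamma)x_n\to\xi(p)$, and so $J\ell_{\xi(\gamma z)}\subset\ell_{\xi(p)}$. These points $\gamma z$ are dense in $\partial X$. The lines of $\xi(\partial X)$ span $\V$, by Zariski density. So $J$ has image $\ell_{\xi(p)}$.

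The same applies to $h_n^{-1}$. So every sequence $h_n\in P_n$ with $|h_n|\to\infty$ is $(\xi(p),\xi(p))$-contracting. This gives (D$'$) with $V_P=\Opp(\xi(p))$.
\end{proof}

\section{Topology of the quotients}\label{sec:top}

\subsection{Thickenings}

The following definition isolates the properties we need from the balanced thickenings of \cite{KLP18}.

\begin{definition}\label{def:th}
Let $M$ be a nonempty compact invariant subset of a smooth $G$-manifold. A \emph{balanced thickening} is a closed $G$-invariant subset of $G/Q\times M$ whose fibers $\Th(\zeta)\subset M$ satisfy:
\begin{enumerate}[label=(T\arabic*)]
\item antipodal flags have disjoint fibers;
\item if $g_k$ is $(\zeta_+,\zeta_-)$-contracting and $x_k\to x\notin\Th(\zeta_-)$, then $g_kx_k\acc\Th(\zeta_+)$.
\end{enumerate}
In setting (a) we put $\Omega(H)=M\setminus\Th(\cL(H))$ for a $Q$-divergent group $H$. By (T2), $H$ acts properly on this set.
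\end{definition}

In rank one we may take $M=\partial\X$ or $M=\X\cup\partial\X$, with $\Th(\zeta)=\{\zeta\}$.

For setting (b) we use a construction of Guichard--Kassel--Wienhard \cite{GKW}. Choose a maximal positive definite subspace of $\V$ which is invariant under a maximal compact subgroup. Its orbit in the Grassmannian is a copy of $\X$, open in its closure $M$. Points of $M$ are maximal positive semidefinite subspaces. Set $\Th(\zeta)=\{W\in M:\ell_\zeta\subset W\}$. Isotropic lines in a semidefinite subspace are orthogonal, which gives (T1). If $\ell_{\zeta_-}\not\subset W$, then $W\not\subset\ell_{\zeta_-}^\perp$ by maximality. So $JW=\ell_{\zeta_+}$ for each limit operator $J$ of a $(\zeta_+,\zeta_-)$-contracting sequence, which gives (T2).

\subsection{Shadowing in the thickened space}

Fix a filling sequence. In this section $\phi_n:\Lambda^n\to\partial\Gamma_n$ denotes the boundary extension in $G/Q$, with fibers $\Lambda_y^n$. In both settings write
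\[
\Th_z=\Th(\xi(z)),\qquad\Omega_\Gamma=M\setminus\Th(\Lambda),\qquad\Omega_P=M\setminus\Th_p.
\]
By (T1), (T2) and closedness, $\Gamma$ acts on $M$ as an extended convergence group with fibers $\Th_z$ and with $C_z=M\setminus\Th_z$. By \eqref{eq:contr},
\begin{equation}\label{eq:star}
g_n\to a,\ g_n^{-1}\to b\text{ in }\partial X,\quad x_n\to x\notin\Th_b\quad\Longrightarrow\quad g_nx_n\acc\Th_a.
\end{equation}
So our sequence is also a filling sequence for this action, with $V_P=\Omega_P$. From now on $e,\eps_*,\kappa,\Sigma^n,\Sigma,\Phi_n,\Phi$ refer to the action on $M$.

Let $K_0\subset\Omega_\Gamma$ be the closure of $M\setminus\cN_\kappa(\Th(\Lambda))$. Choose a relatively compact open subset $A$ of $\Omega_\Gamma$ containing $K_0$, and put $T=\Gamma A$. Every relatively compact open subset of $\Omega_\Gamma/\Gamma$ containing the image of $K_0$ has the form $T/\Gamma$. Since $M\setminus T\subset\Sigma$, we can define the compact $P$-invariant set
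\[
Z_P=\{x\in M\setminus T:\Phi(x)=p\}.
\]
It meets $\Th(\Lambda)$ exactly in $\Th_p$, so $Z_P\cap\Omega_P\subset\Omega_\Gamma$.

\subsection{Developing maps}

The next lemma is a form of the Ehresmann--Thurston principle, together with an injectivity statement which comes from \eqref{eq:star}. Let $H$ be $\Gamma$ or some $P$, and let $H_n$ be $\Gamma_n$ or $P_n$ accordingly.

\begin{lemma}\label{lem:dev}
There are maps $D_n^H$ into $M$ such that, for each relatively compact open $B\subset\Omega_H$ and all large $n$, the map $D_n^H$ is defined on $B$ and:
\begin{enumerate}
\item $D_n^H|_B$ is an open embedding which preserves $G$-orbits. These maps converge uniformly to the inclusion, and their images eventually contain each compact subset of $B$.
\item For $x,x'\in B$ and $g\in H_n$, we have $gD_n^H(x)=D_n^H(x')$ if and only if $g=\pi_n(\alpha)$ for some $\alpha\in H$ with $\alpha x=x'$.
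\end{enumerate}
Moreover, $D_n^P=D_n^\Gamma$ on a fixed $P$-invariant neighborhood of $Z_P\cap\Omega_P$ whose closure in $\Omega_P$ lies in $\Omega_\Gamma$.
\end{lemma}

\begin{proof}
Call a function on an open subset of $M$ smooth if it locally extends smoothly to the ambient manifold. By properness, $\Omega_H$ has a smooth locally finite partition of unity $(w^H_\gamma)_{\gamma\in\Gamma}$ with $w^H_{\alpha\gamma}(\alpha x)=w^H_\gamma(x)$ for $\alpha\in H$. Indeed, take the $H$-translates of a cutoff function, and put $w^H_\gamma=0$ for $\gamma\notin H$. Choose a smooth $P$-invariant function $\beta:\Omega_P\to[0,1]$, supported in $\Omega_\Gamma$ and equal to $1$ near $Z_P\cap\Omega_P$. Replace $w^P$ by $\beta w^\Gamma+(1-\beta)w^P$.

Set $D_n^H(x)=u_n(x)x$, where $u_n(x)\in G$ is the solution near $1$ of the center of mass equation
\[
\sum_{\gamma}w_\gamma^H(x)\log\bigl(u^{-1}\rho_n(\gamma)\rho(\gamma)^{-1}\bigr)=0.
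\]
On a compact set only finitely many terms occur. Extend their weights, with sum one, to a neighborhood of that set in the ambient manifold. By the implicit function theorem, for large $n$ there is a unique such solution, and $u_n\to1$ in $C^1$. So $D_n^H$ tends to the identity in $C^1$ on the neighborhood. It preserves $G$-orbits, hence both $M$ and its complement. This gives (1). The last statement holds because $w^P=w^\Gamma$ where $\beta=1$.

Only finitely many $\alpha\in H$ satisfy $\alpha B\cap B\ne\emptyset$. For these, uniqueness gives $u_n(\alpha x)=\rho_n(\alpha)u_n(x)\rho(\alpha)^{-1}$. This proves the ``if'' part of (2). Suppose that the ``only if'' part fails along a subsequence, for $g_n,x_n,x_n'$. By \eqref{eq:star} and (X6), a further subsequence has $g_n=\pi_n(\alpha)$ with $\alpha\in H$. Apply what we have proved to $B\cup\alpha B$. We get $D_n^H(\alpha x_n)=D_n^H(x_n')$, so $\alpha x_n=x_n'$, a contradiction.
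\end{proof}

In particular, $D_n^H$ induces an orbifold homeomorphism
\begin{equation}\label{eq:homeo}
HB/H\longrightarrow H_nD_n^H(B)/H_n.
\end{equation}
Put $T_n=\Gamma_nD_n^\Gamma(A)$. By (1), $T_n$ eventually contains each compact subset of $T$, and in particular $K_0$. So $M\setminus T_n\subset\Sigma^n$, and we can define
\[
Z_{P,n}=\{x\in M\setminus T_n:\Phi_n(x)=p_n\}.
\]

\subsection{The peripheral pieces}

\begin{lemma}\label{lem:local}
Along any subsequence, if $x_n\to x\in\Omega_P$, then for large $n$ we have $D_n^P(x_n)\in Z_{P,n}$ if and only if $x_n\in Z_P$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Phi}, limits of points of $Z_{P,n}$ lie in $Z_P$. So if $x\notin Z_P$, both conditions eventually fail.

Suppose $x\in Z_P$. Then $x\in\Omega_\Gamma$, and eventually $D_n^P(x_n)=D_n^\Gamma(x_n)$. By Lemma~\ref{lem:dev}(2), this point lies in $T_n$ exactly when $x_n\in T$. It now suffices to show that any points $x_n'\in\Sigma^n$ converging to $x$ eventually satisfy $\Phi_n(x_n')=p_n$. The constant sequence then gives the same statement for $\Phi$.

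We have $y_n=\Phi_n(x_n')\to p$. If $y_n\ne p_n$ along a subsequence, choose $h_n\in P_n$ with $h_ny_n$ and $p_n$ separated. By (X2), (X4) and (X6), $h_n^{\pm1}\to p$. So $h_nx_n'\acc\Th_p$ by \eqref{eq:star}. Then $h_ny_n=\Phi_n(h_nx_n')\to p$ by Proposition~\ref{prop:Phi}, contradicting (X2).
\end{proof}

\begin{proposition}\label{prop:piece}
There is a relatively compact open set $B\subset\Omega_P$ such that $M\setminus Z_P=PB$, and $M\setminus Z_{P,n}=P_nD_n^P(B)$ for large $n$.
\end{proposition}

\begin{proof}
We first show that any sequence $x_n\notin Z_{P,n}$ can be translated by elements of $P_n$ so that a subsequence converges in $\Omega_P$. If $x_n\notin T_n$, translate so that $\Phi_n(x_n)$ and $p_n$ are separated. Any limit $x$ then has $\Phi(x)\ne p$, so it lies outside $\Th_p$. If $x_n=g_nD_n^\Gamma(a_n)$ with $a_n\in A$, translate so that $g_n$ and $p_n$ are separated. After extraction, either $g_n=\pi_n(\gamma)$ and $x_n\acc\gamma\overline A$, or $g_n\to z\in\partial X\setminus\{p\}$ and $x_n\acc\Th_z$ by \eqref{eq:star}. Both sets lie in $\Omega_P$.

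For the constant sequence, this says that $(M\setminus Z_P)/P$ is relatively compact in $\Omega_P/P$. This gives $B$. By Lemma~\ref{lem:local} and compactness of $\overline B$, the set $D_n^P(B)$ misses $Z_{P,n}$ for large $n$.

Suppose that $x_n'\notin Z_{P,n}\cup P_nD_n^P(B)$ along a subsequence. After translation and extraction, $x_n'\to x\in\Omega_P$. By Lemma~\ref{lem:dev}(1), $x_n'=D_n^P(x_n)$ with $x_n\to x$. By Lemma~\ref{lem:local}, $x_n\in PB$ for large $n$. Then Lemma~\ref{lem:dev}(2) gives $x_n'\in P_nD_n^P(B)$, a contradiction.
\end{proof}

\subsection{Assembling the quotient}

\begin{lemma}\label{lem:th}
For large $n$, if $\zeta\in\Lambda^n$ and $x\in\Th(\zeta)$, then $x\notin T_n$ and $\Phi_n(x)=\phi_n(\zeta)$.
\end{lemma}

\begin{proof}
The maps $\phi_n$ converge to $\phi$, and the thickening is closed. So the supremum of $e(x,[\phi_n(\zeta)])$ over all such pairs $(\zeta,x)$ tends to zero. The set of these pairs is $\Gamma_n$-invariant. Hence for large $n$ the point $x$ $\eps_*$-shadows $\phi_n(\zeta)$, and its orbit is too close to $\Th(\Lambda)$ to meet $D_n^\Gamma(A)$.
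\end{proof}

Now fix a large $n$.

\begin{lemma}\label{lem:div}
In setting (a), $\Gamma_n$ is $Q$-divergent, $\cL(\Gamma_n)\subset\Lambda^n$, and $\cL(\Gamma_n)\cap\Lambda^n_{p_n}=\cL(P_n)$.
\end{lemma}

\begin{proof}
By (E2), for divergence we need only consider sequences $g_k$ of distinct elements with bounded coned-off length. After extraction,
\[
g_k=f_0h_{1,k}f_1\cdots h_{m,k}f_m,
\]
where the $f_i$ are fixed and each $(h_{i,k})_k$ is a sequence of distinct elements of one of the groups $P_n$, with cusp point $q_i$. Take $m$ minimal over all subsequences, so that $f_iq_{i+1}\ne q_i$. Extract so that $h_{i,k}$ is $(\zeta_i^+,\zeta_i^-)$-contracting. By (E1), $\zeta_i^\pm\in\Lambda^n_{q_i}$. So $f_i\zeta^+_{i+1}$ is antipodal to $\zeta_i^-$, and $g_k\to f_0\zeta_1^+$ on the open set $f_m^{-1}\Opp(\zeta_m^-)$. Thus $\Gamma_n$ is $Q$-divergent.

By (E1), $\cL(\Gamma_n)\subset\Lambda^n$ and $\cL(P_n)\subset\Lambda^n_{p_n}$. Suppose that $g_k$ is contracting, with attracting flag $\zeta\in\Lambda^n_{p_n}$. Then $g_k\to p_n$, again by (E1). Write $g_k=h_kg_k'$ with $h_k\in P_n$ and $g_k',p_n$ separated, and extract so that $g_k'\to y\ne p_n$. No subsequence of $h_k$ is constant, so we may assume that it is $(\zeta_+,\zeta_-)$-contracting. We may also assume that $g_k'$ is constant or contracts to a flag of $\Lambda_y^n$. In either case $g_k'$ eventually maps some nonempty open set into a compact subset of $\Opp(\zeta_-)$. Hence $\zeta=\zeta_+\in\cL(P_n)$.
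\end{proof}

\begin{lemma}\label{lem:locfin}
In both settings, the sets $gZ_{P,n}\cap\Omega(\Gamma_n)$, for $P\in\cP$ and $g\in\Gamma_n/P_n$, form a locally finite partition of $\Omega(\Gamma_n)\setminus T_n$.
\end{lemma}

\begin{proof}
We first prove the following claim. Suppose $g_k^{\pm1}\to y_\pm\in\partial\Gamma_n$, $x_k\in M\setminus T_n$ and $\Phi_n(x_k)\to y\ne y_-$. Then $g_kx_k$ has no accumulation point in $\Omega(\Gamma_n)$.

Otherwise extract so that $g_kx_k$ converges in $\Omega(\Gamma_n)$ and $x_k\to x$. Then $\Phi_n(x)=y$, so $x\notin\Th(\Lambda^n_{y_-})$ by Lemma~\ref{lem:th}. In setting (a) we may assume that $g_k$ is $(\zeta_+,\zeta_-)$-contracting, with $\zeta_-\in\Lambda^n_{y_-}$ by (E1). Then (T2) gives $g_kx_k\acc\Th(\zeta_+)$, a contradiction.

In setting (b), $g_kx_k$ tends to a maximal positive definite subspace $W$. Let $J$ be a limit operator of $g_k^{-1}$. The image of $J^*$ is isotropic, so it meets the negative definite space $W^\perp$ trivially. Taking orthogonal complements gives $W+\ker J=\V$. So the subspace $x$ contains $JW=J\V$. By (E1), $x\in\Th(\Lambda^n_{y_-})$, again a contradiction. This proves the claim.

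Let $x\in\Omega(\Gamma_n)\setminus T_n$. If $\Phi_n(x)$ is not a cusp point, (S3) gives distinct elements $g_k$ on a ray from $1$ to $\Phi_n(x)$. Then $g_k^{-1}$ and $\Phi_n(g_k^{-1}x)$ are separated. After extraction this contradicts the claim with $x_k=g_k^{-1}x$. So the given sets cover $\Omega(\Gamma_n)\setminus T_n$. They are disjoint because they lie over distinct cusp points.

Finally, let $g_kP_n$ be distinct cosets and $x_k\in Z_{P,n}$. By (S2) we may choose the representatives so that $g_k^{-1}$ and $p_n$ are separated. By the claim, $g_kx_k$ does not accumulate in $\Omega(\Gamma_n)$. This is local finiteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put
\[
E_P=(Z_P\cap\Omega(P))/P,\qquad E_{P,n}=(Z_{P,n}\cap\Omega(P_n))/P_n.
\]
We have $Z_{P,n}\cap\Omega(P_n)=Z_{P,n}\cap\Omega(\Gamma_n)$. This is trivial in setting (b), and follows from Lemmas~\ref{lem:th} and~\ref{lem:div} in setting (a). By Lemma~\ref{lem:locfin}, the closed subset $\Omega(\Gamma_n)\setminus T_n$ of $\Omega(\Gamma_n)$ is the topological disjoint union of the translates of these sets. The stabilizer of $p_n$ is $P_n$, so the quotient of this union is $\bigsqcup_PE_{P,n}$. This proves (1) for $\Gamma_n$, and the constant sequence gives (1) for $\Gamma$.

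By \eqref{eq:homeo} and Proposition~\ref{prop:piece}, there are orbifold homeomorphisms
\[
T/\Gamma\to T_n/\Gamma_n,\qquad(M\setminus Z_P)/P\to(M\setminus Z_{P,n})/P_n.
\]
In setting (a), Lemmas~\ref{lem:th} and~\ref{lem:div} give $T_n\subset\Omega(\Gamma_n)$ and $M\setminus Z_{P,n}\subset\Omega(P_n)$, so these are the maps in (2). In setting (b) we restrict them to the $G$-orbit $\X$.

By local finiteness, the points of $\Omega(\Gamma)\setminus Z_P$ in some $P$-invariant neighborhood of $Z_P\cap\Omega(\Gamma)$ lie in $T$. After shrinking this neighborhood, $D_n^P=D_n^\Gamma$ on it. So the homeomorphisms commute with the projections near $E_P$. The remaining assertions follow from Lemma~\ref{lem:div}, Proposition~\ref{prop:piece} and the freedom in the choice of $A$.
\end{proof}

\end{document}
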